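\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage{algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Empirical Bayes, Selection Bias and Overlapping Subgroups\\ in Normal Mean Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract} For arbitrary fixed normal means, we show that priors can be chosen from the data so that the true means behave like draws from the resulting posteriors, simultaneously in many overlapping subgroups and after selection. The main result is a Bernstein type inequality for unobserved posterior residuals. It yields a single procedure with the following properties in every subgroup of a given family. The posterior means of the $k$ largest observations have average bias $k^{-1/2}$, up to logarithms. The total squared error is within logarithmic terms of that of the subgroup's own oracle. The posterior median and credible intervals have the corresponding asymptotic properties. With $p$ means, the minimax price of serving $M$ subgroups has exact order $\log M\,\log p\,(\log\log p)^2$ over a wide range of $M$, and for each family the price is its Vapnik--Chervonenkis dimension up to logarithms. The results extend to unequal variances, with no assumption on how means and variances are related.
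\\
\textbf{Keywords:} Calibration, Compound decision, Empirical Bayes, Heteroscedasticity, Relevance, Selection bias, Sparse normal mean, SURE

\section{Introduction}
Many problems of large scale inference reduce to the location model
$$X_i=\mu_i+\epsilon_i,\qquad \epsilon_i\sim^{i.i.d} N(0,1),\qquad 1\le i\le p,$$
with fixed unknown means. An empirical Bayes procedure fits a prior to the data and then acts on the posterior. Since no prior generated the means, one has to ask which of the posterior's statements are true.

\citet[ZB hereafter]{ZB} fit mixture priors, with an atom at zero and data driven centers, by marginal likelihood or by Stein's unbiased risk estimate (SURE). They also meet situations where one prior is not enough: they let the prior vary with the rank of the noise variance, and they refit it at each wavelet level. Their risk guarantee concerns the total squared error of one fitted prior. The nonparametric theory has the same form. \citet{JZ} show that the general maximum likelihood empirical Bayes (GMLEB) estimator has total risk within $O(\log^5p)$ of the best separable rule when the means are bounded. For means drawn from a common prior, \citet{CW} and \citet{HM} improve this remainder, and \citet{PW} give lower bounds.

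A Bayesian with the right prior has much more. The posterior mean is optimal within every subgroup, and it needs no correction after selection \citep{Dawid}. Neither property follows from a bound on total risk. If the means equal $1$ in one half of the sample and $-1$ in the other, the best common rule is biased in both halves and has risk of order $p$ in each, whereas the oracle for either half has risk zero. Separate fits repair this only for disjoint subgroups, since $\lceil\log_2p\rceil$ overlapping subgroups can already cut the sample into singletons. Deciding which cases to pool is the \emph{relevance problem} of \citet{Efron08} and \citet[Chapter 10]{Efron10}. Whether empirical Bayes inherits the immunity to selection is the subject of \citet{Efron11}.

In this paper we answer both questions for fixed means. Let $\cS$ be any family of subsets of $\{1,\dots,p\}$, specified before the data are seen, and put
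\begin{equation}\label{eq-const}
b=4\sqrt{\log p},\qquad W=b\log b\asymp\sqrt{\log p}\,\log\log p,\qquad \ell=\log(p|\cS|).
\end{equation}
We construct one prior for each coordinate. The posterior means $\hat\mu_i$ satisfy, for every $S\in\cS$,
$$\E\sum_{i\in S}(\hat\mu_i-\mu_i)^2\le \inf_{\delta}\E\sum_{i\in S}(\delta(X_i)-\mu_i)^2+CW^2(\ell+\log^2p),$$
if the means in $S$ lie in a bounded number of intervals of length $b$. The term $W^2\log|\cS|$ is optimal, iterated logarithm included. Moreover, with high probability, for every $S\in\cS$ and every $k$, the set $A$ of the $k$ largest observations in $S$ satisfies
$$\Big|\frac1k\sum_{i\in A}(\hat\mu_i-\mu_i)\Big|\le CW\sqrt{\ell/k}.$$
Both $S$ and $k$ may be picked after looking at the data. These statements follow from one inequality, Theorem \ref{thm-main}, which also covers posterior variances, posterior medians and credible intervals.

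Earlier work on side information, such as \citet{XKB}, \citet{WMBZ}, \citet{IW} and \citet{GIKL}, controls the risk summed over all coordinates. \citet{GPR} estimate the sum of the means selected by a threshold, and \citet{AKP} obtain intervals whose coverage is correct on average over the sample. The closest work is \citet{ASSURE}, who smooth Stein's identity with the sinc kernel in order to evaluate and optimize selection rules for fixed means. We know of no earlier procedure that attains the oracle risk in overlapping subgroups, or whose posteriors remain valid for fixed means across subgroups and selections.

The construction borrows from sequential forecasting. There one announces a forecast against which a weighted family of bets cannot profit \citep{FV,VTS}. This idea gives calibration and low regret on overlapping groups, and outcome indistinguishability \citep{HKRR,BL,DKRRY}. Our way of finding the forecast by a repeated game follows \citet{FS} and \citet{NRRX}, and our weight update is that of \citet{CMS}. These methods observe the outcome after each forecast, whereas $\mu_i$ is never observed. The new ingredient is Lemma \ref{lem-sure}, a deconvolution estimate in the spirit of \citet{SC} and \citet{ASSURE}. It applies to discontinuous selection rules, and its variance is proportional to the probability of selection, up to a negligible term, at every value of the mean.

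Section \ref{sec-prior} gives the procedure and the main inequality. Sections \ref{sec-sel} and \ref{sec-oracle} treat the posterior mean and the lower bounds, and Section \ref{sec-median} treats the posterior median and intervals. Section \ref{sec-het} allows unequal variances. All proofs are in the appendix.

\section{Normal mean models}
Throughout, $p\ge3$ and $|\mu_i|\le B$ for a known $B\ge1$. We write $\phi$ for the standard normal density, and $C,c$ for positive universal constants that may change from line to line.

\subsection{Mixture priors and the main inequality}\label{sec-prior}
Let $\Theta=p^{-1}\mathbb Z\cap[-B,B]$ and let $\gamma(u)=e^{-|u|}/2$ be the double exponential density. Denote by $\cG$ the set of priors
\begin{equation}\label{eq-prior}
G=(1-p^{-1})\,Q+p^{-1}\,Q*\gamma,
\end{equation}
where $Q$ is a distribution on $\Theta$. For any prior $G$, let $\E_G[\,\cdot\,|x]$ be the posterior expectation when $\theta\sim G$ and $x|\theta\sim N(\theta,1)$. Write $\delta_G(x)=\E_G[\theta|x]$ and $m_G(x)=\int\phi(x-\theta)G(d\theta)$.

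A \emph{test} $f$ with bandwidth $\Omega\in(0,b/6]$ assigns to each $i$, $x\in\R$ and $G\in\cG$ an entire function $f_i(\cdot\,;x,G)$, real on $\R$, and an envelope $h_i(x,G)\in[0,1]$, such that
\begin{equation}\label{eq-test}
|f_i(x+z;x,G)|\le h_i(x,G)\,e^{\Omega|z|},\qquad z\in\mathbb C.
\end{equation}
The dependence on $(x,G)$ need only be Borel. The basic example is $h_i(x,G)(\theta-x)/W$ with $\Omega=1/W$, where $h_i$ indicates that coordinate $i$ is selected. Define the residual and its mean by
$$R_i^f(\mu;x,G)=f_i(\mu;x,G)-\E_G[f_i(\theta;x,G)|x],\qquad \rho_i^f(\mu;G)=\int R_i^f(\mu;x,G)\phi(x-\mu)dx.$$
The residual involves the unknown mean. The next lemma supplies an observable substitute, which plays the role of SURE.

\begin{lemma}\label{lem-sure}
Let $K_f=C_0e^{C_0\Omega W}$ for a sufficiently large universal $C_0$. For each test and each $i$ there is a Borel function $\hat R_i^f(x,G)$ with the following properties. For all $G\in\cG$ and $\mu\in\R$, with $X\sim N(\mu,1)$ and with $f,i,G$ suppressed,
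\\(1) $|\hat R|\le K$, \ $|\E\hat R(X)-\rho(\mu)|\le K/p$, \ and \ $\E\hat R(X)^2\le K^2\{\E h(X)^2+1/p\}$;
\\(2) $|R(\mu;x)|\le Kh(x)$ if $|x-\mu|\le b$, \ and \ $\E|R(\mu;X)|\one\{|X-\mu|>b\}\le K/p$;
\\(3) $|\rho(\mu)|\le K$ and $|\rho'(\mu)|\le K$.
\end{lemma}

Let $\mathcal T$ be a countable family of tests with weights $\pi_f>0$, $\sum\pi_f\le1$. Algorithm \ref{alg} treats $v(f,\eta)$ as the wealth of a gambler who bets on the sign of the residual of $f$. Step 2 looks for a prior under which the gamblers together expect almost no gain, whatever $\mu_i$ may be.

\begin{algorithm}[h]
\caption{}\label{alg}\small
0. For $f\in\mathcal T$ and $\eta\in\{\pm2^{-k}/10:0\le k<p\}$, set $v(f,\eta)=\pi_f/(2p)$. Let $T=\lceil p^2\log|\Theta|\rceil$. Carry out Steps 1--3 for $i=1,\dots,p$ in turn.\\
1. \textbf{Gain:} Define
$$F(\theta;G)=\frac{\sum_{f,\eta}v(f,\eta)\,\eta\,\rho_i^f(\theta;G)/K_f}{\sum_{f,\eta}v(f,\eta)}.$$
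2. \textbf{Prior:} Let $Q_1$ be uniform on $\Theta$. For $t=1,\dots,T$, form $G_t$ from $Q_t$ by (\ref{eq-prior}), and set
$$Q_{t+1}(\theta)\propto Q_t(\theta)\exp\{F(\theta;G_t)/p\}.$$
Draw $\hat G_i$ uniformly at random from $G_1,\dots,G_T$.\\
3. \textbf{Update:} Multiply each $v(f,\eta)$ by $1+\eta\hat R_i^f(X_i,\hat G_i)/K_f$.
\end{algorithm}

\begin{theorem}\label{thm-main}
For every $(\mu_1,\dots,\mu_p)\in[-B,B]^p$, with probability at least $1-p^{-3}$, we have $\max_i|\epsilon_i|\le b$ and, for all $f\in\mathcal T$,
\begin{equation}\label{eq-main}
\Big|\sum_{i=1}^pR_i^f(\mu_i;X_i,\hat G_i)\Big|\le Ce^{C\Omega W}\bigg\{\Big(\ell_f\sum_{i=1}^ph_i(X_i,\hat G_i)^2\Big)^{1/2}+\ell_f\bigg\},
\end{equation}
where $\Omega$ and $h_i$ are those of $f$, and $\ell_f=\log(p/\pi_f)$.
\end{theorem}

If each $\mu_i$ were really drawn from $\hat G_i$, the residuals would be martingale differences, and a bound of this form would follow from Bernstein's inequality. Theorem \ref{thm-main} gives it for every fixed mean vector. The bound does not involve $B$, which affects only the running time.

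\begin{remark}
For finite $\mathcal T$, the algorithm evaluates a number of integrals that is polynomial in $p$, $B$ and $|\mathcal T|$. Corollary \ref{cor-sel} and Corollary \ref{cor-risk}(2) need only $p^C|\cS|$ tests. The comparisons with all priors and all monotone rules use superpolynomially many. We have not optimized constants and make no claim about numerical performance.
\end{remark}

\subsection{The posterior mean after selection}\label{sec-sel}
From now on we take $B=p$; another power of $p$ would only change constants. Let $\hat\mu_i$ and $\hat v_i$ be the posterior mean and variance under $\hat G_i$ given $X_i$. Put $\Gamma=(p^{-6}\mathbb Z\cap[-3p,3p])\cup\{\pm\infty\}$. A \emph{selected set} is a nonempty set
$$A=\{i\in S:\ t_1<X_i\le t_2,\ \ t_3<\hat\mu_i\le t_4\},\qquad S\in\cS,\quad t_1,\dots,t_4\in\Gamma.$$
Each result below uses its own family of tests. We let $\mathcal T$ be the union of these families and divide the weight equally among them, so that all results concern one procedure.

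Let $\cE$ be the event that the conclusion of Theorem \ref{thm-main} holds and no two observations are within $p^{-6}$ of each other. A union bound gives $P(\cE)\ge1-2p^{-3}$. On $\cE$, the $k$ largest observations of any $S\in\cS$ form a selected set, and so do the $k$ smallest.

\begin{corollary}\label{cor-sel}
On $\cE$, every selected set $A$ satisfies
$$\frac1{|A|}\Big|\sum_{i\in A}(\hat\mu_i-\mu_i)\Big|\le CW\sqrt{\frac{\ell}{|A|}},\qquad \frac1{|A|}\Big|\sum_{i\in A}\{(\hat\mu_i-\mu_i)^2-\hat v_i\}\Big|\le CW^2\sqrt{\frac{\ell}{|A|}}.$$
\end{corollary}

For comparison, when all means are zero and $k=o(p)$, the $k$ largest raw observations overstate their means by about $\sqrt{2\log(p/k)}$ on average. Because $A$ may be defined through $\hat\mu_i$, the first bound also says that the estimates are calibrated in each subgroup. The second says that the posterior variances report the error actually made there.

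\subsection{The posterior mean and the subgroup oracle}\label{sec-oracle}
Let $D_A$ be the number of intervals $[qb,(q+1)b)$, $q\in\mathbb Z$, that contain some $\mu_i$ with $i\in A$. It counts the well separated clusters of means in $A$.

\begin{theorem}\label{thm-oracle}
On $\cE$, for every selected set $A$ and every distribution $H$ on $\R$ with $\min_{i\in A}m_H(X_i)\ge p^{-10}$,
$$\sum_{i\in A}(\hat\mu_i-\mu_i)^2\le\sum_{i\in A}(\delta_H(X_i)-\mu_i)^2+CW^2(\ell+D_A\log^2p).$$
\end{theorem}

The prior $H$ may depend on $A$, on the data and on the true means. In particular it may be the nonparametric maximum likelihood estimate fitted to $A$ alone, whose first order condition gives $m_H(X_i)\ge\phi(0)/|A|$. Thus refitting the GMLEB within a subgroup can gain at most the stated remainder.

Write $R_S^*(\mu)=\inf_\delta\E\sum_{i\in S}(\delta(X_i)-\mu_i)^2$, where $\delta$ ranges over all Borel functions.

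\begin{corollary}\label{cor-risk}
For every $S\in\cS$, the risk $r_S=\E\sum_{i\in S}(\hat\mu_i-\mu_i)^2$ satisfies the following.
\\(1) $r_S\le R_S^*(\mu)+CW^2(\ell+D_S\log^2p)$.
\\(2) If all but at most $s$ of the means in $S$ share a common value, where $1\le s\le|S|$, then $r_S\le2s\log(e|S|/s)+CW^2\ell$.
\end{corollary}

The minimax risk for $s$ nonzero means out of $n$ is $(2+o(1))s\log(n/s)$ as $s/n\to0$ \citep{DJHS}. By (2), it is attained with the exact constant in every sparse subgroup where it is large compared with $W^2\ell$. Each subgroup may have its own unknown sparsity and its own unknown center, which extends the shrinkage toward data driven centers in ZB.

We next determine the price of simultaneous optimality. Define
$$\mathcal R(\cS)=\inf_{\check\mu}\ \sup_{\mu\in[-2b,2b]^p}\ \max_{S\in\cS}\Big\{\E\sum_{i\in S}(\check\mu_i-\mu_i)^2-R_S^*(\mu)\Big\},$$
where the infimum is over all estimators, randomized or not.

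\begin{theorem}\label{thm-lower}
For $p$ larger than a universal constant, the following hold.
\\(1) If $\cS$ has Vapnik--Chervonenkis dimension $V$, then $cV\le\mathcal R(\cS)\le CW^2(V+\log p)\log p$.
\\(2) If $\log^2p\le\log_2M\le\sqrt p$, then
$$\max_{|\cS|\le M}\mathcal R(\cS)\asymp\log M\,\log p\,(\log\log p)^2.$$
\end{theorem}

\begin{remark}
The upper bounds are attained by Algorithm \ref{alg}. By Jensen's inequality, all of our risk bounds remain true for the nonrandomized estimator obtained by averaging $\hat\mu$ over the draws in Step 2 and over the order of the coordinates. For a single subgroup the remainder is $\log^3p\,(\log\log p)^2$, and we do not claim that this is sharp.
\end{remark}

\subsection{The posterior median and credible intervals}\label{sec-median}
Tests of larger bandwidth control the whole posterior distribution. Let $\mathcal L$ be a countable family of Borel functions $g_i(\theta;x,G)$, each $1$-Lipschitz in $\theta$, with positive weights satisfying $\sum\pi_g\le1$. Put $\ell_g=\ell+\log(1/\pi_g)$.

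\begin{proposition}\label{prop-lip}
On $\cE$, for every $g\in\mathcal L$ and every selected set with $|A|\ge3\ell_g$,
$$\frac1{|A|}\Big|\sum_{i\in A}\big\{g_i(\mu_i;X_i,\hat G_i)-\E_{\hat G_i}[g_i(\theta;X_i,\hat G_i)|X_i]\big\}\Big|\le\frac{CW}{\log(|A|/\ell_g)}.$$
\end{proposition}

Let $\tilde\mu_i$ be the smallest posterior median. Fix $\alpha\in(0,1)$, and let $I_i$ be the equal tailed $1-\alpha$ credible interval, lengthened by $(\log p)^{-1/4}$ at each end.

\begin{corollary}\label{cor-median}
Fix $\beta>0$ and let $p\to\infty$. On $\cE$, uniformly in $\mu$ and in the selected set $A$:
\\(1) If $|A|\ge p^\beta(\ell+D_A)$, then
$$\frac1{|A|}\sum_{i\in A}|\tilde\mu_i-\mu_i|\le\inf_{\delta\ \mathrm{nondecreasing}}\frac1{|A|}\sum_{i\in A}|\delta(X_i)-\mu_i|+O\Big(\frac{\log\log p}{\sqrt{\log p}}\Big).$$
(2) If $|A|\ge p^\beta\ell$, then $|A|^{-1}\sum_{i\in A}\one\{\mu_i\notin I_i\}\le\alpha+o(1)$.
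\end{corollary}

The infimum in (1) includes the posterior median of every prior, and so all the thresholding rules of ZB. Part (2) controls the proportion of false coverage among the selected coordinates of each subgroup, with no adjustment of the level $\alpha$.

\begin{remark}
A logarithmic rate in Proposition \ref{prop-lip} is unavoidable. With $g_i=|\theta|$ and $A=\{1,\dots,p\}$, it gives an estimator of $p^{-1}\sum|\mu_i|$. The minimax root mean squared error for this functional has order $1/\sqrt{\log p}$ \citep{CL}. Our rate exceeds this by a factor $\log\log p$.
\end{remark}

\section{Heteroscedastic models}\label{sec-het}
Suppose now that the $X_i\sim N(\mu_i,\sigma_i^2)$ are independent, with $|\mu_i|\le p$ and known $\sigma_i\in[1,p]$. We run Algorithm \ref{alg} on $Y_i=X_i/\sigma_i$ and set $\hat\mu_i=\sigma_i\delta_{\hat G_i}(Y_i)$. Selected sets and the event $\cE$ refer to the standardized problem, to which the results above apply directly.

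The natural competitors, however, put a common prior $H$ on the unstandardized means. Let $\delta_H(x,\sigma)$ be the posterior mean under $H$ at noise level $\sigma$. Call
$$\{(x,\sigma):\ 2^k\le\sigma<2^{k+1},\ \ 2^kqb\le x<2^k(q+1)b\},\qquad k,q\in\mathbb Z,$$
a \emph{cell}, and let $D_A$ count the cells that contain some $(\mu_i,\sigma_i)$ with $i\in A$. This agrees with the earlier definition when all $\sigma_i=1$.

\begin{theorem}\label{thm-het}
On $\cE$, for every selected set $A$ and every distribution $H$ such that $\int\phi((X_i-\theta)/\sigma_i)H(d\theta)\ge p^{-10}$ for all $i\in A$,
$$\sum_{i\in A}(\hat\mu_i-\mu_i)^2\le\sum_{i\in A}(\delta_H(X_i,\sigma_i)-\mu_i)^2+CW^2(\ell+D_A\log^2p)\max_{i\in A}\sigma_i^2.$$
\end{theorem}

\begin{remark}
To use the order of the variances, as \citet{XKB} and ZB do, let $\cS$ consist of all intervals in that order. Then $\ell\le3\log p$. Summing the inequality over the pieces of a partition shows that the procedure competes with every stratification by variance, with a separate nonparametric prior in each stratum. For the wavelet coefficients of an image, one may add all spatial rectangles within each level, and $\ell$ remains of order $\log p$. No choice between pooling by variance, by level and by location has to be made.
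\end{remark}

\section{Appendix}
We use repeatedly that $e^{-b^2/2}=p^{-8}$ and $4\le b\le W$.

\subsection{Proof of Lemma \ref{lem-sure}}
We first show that the double exponential component keeps the posterior near the observation.

\begin{lemma}\label{lem-loc}
For $G\in\cG$, $x\in\R$ and $0\le\Omega\le b$, we have $\E_G[e^{\Omega|\theta-x|}|x]\le e^{C\Omega b}$. Consequently $\E_G[(\theta-x)^2|x]\le Cb^2$ and $|\delta_G(x)-x|\le Cb$.
\end{lemma}
\begin{proof}
Let $L(x)=\int e^{-|x-t|}Q(dt)$. The density of $Q*\gamma$ is $L/2$, and $e^{-|z|}\le L(x+z)/L(x)\le e^{|z|}$. Hence $m_G(x)\ge cL(x)/p$, and
$$\int e^{b|\theta-x|}\phi(\theta-x)G(d\theta)\le L(x)\Big\{\sup_ze^{(b+1)|z|}\phi(z)+\int e^{(b+1)|z|}\phi(z)dz\Big\}\le3e^{(b+1)^2/2}L(x).$$
Thus $\E_G[e^{b|\theta-x|}|x]\le e^{Cb^2}$, and Jensen's inequality handles $\Omega<b$. Take $\Omega=1/b$ for the last two claims.
\end{proof}

Next we construct a kernel that almost reproduces $\phi$ and is concentrated on the scale $1/b$.

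\begin{lemma}\label{lem-kernel}
There is an entire function $\kappa$ such that, for all complex $\zeta$ with $|\zeta|\le b$,
\begin{align}
\int|\kappa(u-\zeta)|e^{b|u|}du&\le Ce^{CW|\zeta|},\label{eq-k1}\\
\int\Big|\phi(z-\zeta)-\int\kappa(u-\zeta)\phi(z-u)du\Big|dz&\le Cp^{-8}e^{CW|\zeta|}.\label{eq-k2}
\end{align}
\end{lemma}
\begin{proof}
Let $\Psi(u)=(\cos u-\cos2u)/(\pi u^2)$ be the de la Vall\'ee Poussin kernel. Its Fourier transform is $\hat\Psi(\omega)=(2-|\omega|)_+-(1-|\omega|)_+$, and $|\Psi(u+\im v)|\le Ce^{2|v|}/(1+u^2)$. Let $\xi$ have density proportional to $e^{-\cosh s}$, put $\chi(u)=\E e^{\im u\xi}$, and define
$$\kappa(u)=4W\,\Psi(4Wu)\,\chi(bu).$$
Move the contour in the integral for $\chi(u+\im v)$ to the line $\operatorname{Im}s=\operatorname{sign}(u)$. Since $\cos1>1/2$,
$$|\chi(u+\im v)|\le Ce^{-|u|}\int e^{|v||s|-(\cosh s)/2}ds\le Ce^{-|u|+C|v|\log b},\qquad |v|\le b^2.$$
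The last step holds because $(\cosh s)/4\ge b^2|s|$ for $|s|\ge C\log b$. Therefore $|\chi(b(u-\zeta))|\le Ce^{-b|u|+CW|\zeta|}$. Together with the bound on $\Psi$, this gives (\ref{eq-k1}).

We have $\hat\kappa(\omega)=\E\hat\Psi((\omega-b\xi)/(4W))$, where $\hat\Psi$ is $1$-Lipschitz, takes values in $[0,1]$, and equals $1$ on $[-1,1]$. For $|\omega|\le2W$ it follows that
$$|1-\hat\kappa(\omega)|+|\hat\kappa'(\omega)|\le2P(|\xi|>2\log b)\le Ce^{-b^2/2}.$$
For $|\omega|>2W$ the left side is at most $2$, and $e^{\omega^2/8}\ge p^8$. So the left side is at most $Cp^{-8}e^{\omega^2/8}$ for all $\omega$.

Let $\Delta(z)$ be the difference inside (\ref{eq-k2}). By Cauchy's theorem, $\hat\Delta(\omega)=e^{-\im\omega\zeta-\omega^2/2}(1-\hat\kappa(\omega))$. Since $|\omega\zeta|\le|\zeta|^2+\omega^2/4$,
$$|\hat\Delta(\omega)|+|\hat\Delta'(\omega)|\le Cp^{-8}e^{|\zeta|^2}(1+|\zeta|+|\omega|)e^{-\omega^2/8}.$$
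The Cauchy--Schwarz inequality and Plancherel's identity give $\|\Delta\|_1\le C(\|\hat\Delta\|_2+\|\hat\Delta'\|_2)$. As $|\zeta|^2\le W|\zeta|$, we obtain (\ref{eq-k2}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-sure}]
Here $K'$ denotes any quantity of the form $Ce^{C\Omega W}$. Expand $f(x+z;x)=\sum_ma_m(x)z^m$. Cauchy's estimate on the circle of radius $m/\Omega$ gives $m!\,|a_m(x)|\le h(x)(e\Omega)^m$. For $|\zeta|=6\Omega$, put $\lambda(x,\zeta)=\sum_mm!\,a_m(x)\zeta^{-m}$. Writing $\operatorname{Av}$ for the uniform average over this circle, we have
$$|\lambda(x,\zeta)|\le2h(x),\qquad f(x+z;x)=\operatorname{Av}\{\lambda(x,\zeta)e^{\zeta z}\}.$$
Let $\bar f(x)=\E_G[f(\theta;x)|x]$, and define
$$\psi(y)=\operatorname{Re}\operatorname{Av}\Big\{e^{\zeta^2/2}\int\lambda(x,\zeta)\kappa(y-x-\zeta)dx\Big\},\qquad\hat R(y)=\psi(y)-\bar f(y).$$

\noindent\emph{Step 1: bias.} Since $e^{\zeta z}\phi(z)=e^{\zeta^2/2}\phi(z-\zeta)$,
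$$\E f(\mu;X)=\operatorname{Re}\operatorname{Av}\Big\{e^{\zeta^2/2}\int\lambda(x,\zeta)\phi(\mu-x-\zeta)dx\Big\}.$$
The mean $\E\psi(X)$ is the same expression with $\phi(\mu-x-\zeta)$ replaced by $\int\kappa(u-\zeta)\phi(\mu-x-u)du$. By (\ref{eq-k2}), $|\E\hat R(X)-\rho(\mu)|\le K'/p$.

\noindent\emph{Step 2: second moment.} Let $J(u)=2\operatorname{Av}|e^{\zeta^2/2}\kappa(u-\zeta)|$. Then $|\psi|\le h*J$, and $\int J(u)e^{b|u|}du\le K'$ by (\ref{eq-k1}). Hence $|\psi|\le K'$, and by the Cauchy--Schwarz inequality,
$$\E\psi(X)^2\le K'\int J(u)\int h(x)^2\phi(x+u-\mu)\,dx\,du.$$
For $|x-\mu|\le b$ we have $\phi(x+u-\mu)\le e^{b|u|}\phi(x-\mu)$. The remaining $x$ contribute at most $2P(Z>b-|u|)\le2e^{b|u|-b^2/2}$ to the inner integral, where $Z\sim N(0,1)$. Therefore $\E\psi(X)^2\le K'\{\E h(X)^2+1/p\}$. Lemma \ref{lem-loc} and (\ref{eq-test}) give $|\bar f|\le K'h$, and Claim (1) follows.

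\noindent\emph{Step 3: the true residual.} We have $|R(\mu;x)|\le h(x)(e^{\Omega|x-\mu|}+K')$ and $\E e^{2\Omega|Z|}\le K'$. Claim (2) follows from the Cauchy--Schwarz inequality and $P(|Z|>b)\le2p^{-8}$. Cauchy's estimate on a unit circle gives $|\partial f(\mu;x)/\partial\mu|\le e^{\Omega(|x-\mu|+1)}$, and Claim (3) follows by differentiating under the integral. Finally, choose $C_0$ so that $K$ dominates the finitely many quantities $K'$ above.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
Let $\mathcal F_i$ be generated by $(X_j,\hat G_j)_{j\le i}$, and let $v_i(f,\eta)$ be the wealth after round $i$. It is positive because $|\eta\hat R|/K\le1/10$. Note that $X_i$ is independent of $(\mathcal F_{i-1},\hat G_i)$.

\noindent\emph{Step 1: the prior is safe against every mean.} Fix a round. By Lemma \ref{lem-sure}(3), $F(\cdot\,;G)$ is bounded by $0.1$ and is $0.1$-Lipschitz. By the definition of the posterior, $\int\rho_i^f(\theta;G)G(d\theta)=0$ for every test. Hence $\int F(\theta;G_t)G_t(d\theta)=0$, and (\ref{eq-prior}) gives $\int F(\theta;G_t)Q_t(d\theta)\le0.2/p$. Using $e^z\le1+z+z^2$ for $|z|\le1$, the normalizing constant of $Q_{t+1}$ is at most $\exp\{1/(4p^2)\}$. For $\theta\in\Theta$ we get
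$$1\ge Q_{T+1}(\theta)\ge|\Theta|^{-1}\exp\Big\{\frac1p\sum_{t=1}^TF(\theta;G_t)-\frac T{4p^2}\Big\}.$$
Every point of $[-B,B]$ is within $1/p$ of $\Theta$. By the choice of $T$,
\begin{equation}\label{eq-safe}
\frac1T\sum_{t=1}^TF(\mu_i;G_t)\le\frac{p\log|\Theta|}T+\frac1{4p}+\frac{0.1}p\le\frac{1.35}p.
\end{equation}

\noindent\emph{Step 2: the total wealth stays small.} Let $V_i=\sum_{f,\eta}v_i(f,\eta)$. By (\ref{eq-safe}) and the bias bound in Lemma \ref{lem-sure}(1), $\E[V_i|\mathcal F_{i-1}]\le(1+2/p)V_{i-1}$. Hence $\E V_p\le e^2$.

\noindent\emph{Step 3: wealth tracks the unobserved residuals.} Fix $(f,\eta)$ and write
$$h_i=h_i(X_i,\hat G_i),\qquad u_i=\frac\eta KR_i^f(\mu_i;X_i,\hat G_i)\one\{|\epsilon_i|\le b\},\qquad y_i=\frac\eta K\hat R_i^f(X_i,\hat G_i).$$
Let $\E_i$ be the expectation given $(\mathcal F_{i-1},\hat G_i)$. Lemma \ref{lem-sure} gives
$$|u_i|\le|\eta|h_i,\qquad|y_i|\le0.1,\qquad\E_iy_i^2\le\eta^2(\E_ih_i^2+1/p),\qquad|\E_i(u_i-y_i)|\le0.2/p.$$
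The variable $z_i=u_i-5\eta^2h_i^2$ satisfies $|z_i|\le1.5|\eta|h_i\le0.15$. Thus $e^{z_i}\le1+z_i+0.6z_i^2\le1+u_i-3\eta^2h_i^2$, and
$$\frac{e^{z_i}}{1+y_i}\le1+(u_i-y_i)+\frac{|u_iy_i|+y_i^2}{0.9}-\frac{3\eta^2h_i^2}{1.1}.$$
Since $\E_i(|u_iy_i|+y_i^2)\le2\eta^2(\E_ih_i^2+1/p)$ and $2/0.9<3/1.1$, the conditional mean of the right side is at most $1+1/p$. It follows that
$$N=\sum_{f,\eta}v_0(f,\eta)\prod_{i=1}^p\frac{e^{z_i}}{1+y_i}\qquad\text{satisfies}\qquad\E N\le e.$$

\noindent\emph{Step 4: conclusion.} With probability at least $1-(e^2+e)p^{-6}-2p^{-7}\ge1-p^{-3}$, we have $V_p\le p^6$, $N\le p^6$ and $\max_i|\epsilon_i|\le b$. Multiplying the $(f,\eta)$ terms of $V_p$ and $N$ gives $v_0(f,\eta)^2\exp(\sum_iz_i)\le p^{12}$. Hence, for all $(f,\eta)$,
$$\frac\eta{K_f}\sum_{i=1}^pR_i^f(\mu_i;X_i,\hat G_i)\le5\eta^2\sum_{i=1}^ph_i^2+16\ell_f.$$
Because $\sum h_i^2\le p$, the grid contains an $\eta$ of either sign with $|\eta|$ within a factor $2$ of $\min\{0.1,(\ell_f/\sum h_i^2)^{1/2}\}$. This choice gives (\ref{eq-main}).\qed

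\subsection{Properties of the posterior mean}
A selected set is described by the indicator $e_i(x,G)=\one\{i\in S,\ t_1<x\le t_2,\ t_3<\delta_G(x)\le t_4\}$. There are at most $\exp(C\ell)$ such indicators, and we weight them equally.

\begin{proof}[Proof of Corollary \ref{cor-sel}]
By Lemma \ref{lem-loc}, both $e_i(\theta-x)/W$ and $c\,e_i(\theta-\delta_G(x))^2/W^2$ are tests with envelope $e_i$ and bandwidth $1/W$. Theorem \ref{thm-main} gives both claims when $|A|\ge\ell$. When $|A|<\ell$, they follow from $|\hat\mu_i-\mu_i|\le Cb$ and $\hat v_i\le Cb^2$.
\end{proof}

For a rule $\delta$, let $[\delta](x)$ be the point of $[x-b,x+b]$ nearest to $\delta(x)$. On $\cE$ we have $|[\delta](X_i)-\mu_i|\le\min\{|\delta(X_i)-\mu_i|,2b\}$.

\begin{lemma}\label{lem-rule}
Consider a countable family of sequences $(\delta_i,a_i)_{i\le p}$ of Borel rules $\delta_i$ and numbers $a_i\in[0,1]$, with positive weights $\pi$ of sum at most one. Once the tests in the proof are included in $\mathcal T$, on $\cE$ every member of the family and every selected set satisfy
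$$\sum_{i\in A}a_i(\hat\mu_i-\mu_i)^2\le\sum_{i\in A}a_i([\delta_i](X_i)-\mu_i)^2+CW^2\ell',\qquad\ell'=\ell+\log(1/\pi).$$
\end{lemma}
\begin{proof}
Put $d_i(x,G)=[\delta_i](x)-\delta_G(x)$. By Lemma \ref{lem-loc}, $|d_i|\le C_1b$. Use the test $e_ia_id_i(\theta-x)/(C_1bW)$, which has envelope $e_ia_i|d_i|/(C_1b)$ and bandwidth $1/W$. With $d_i$ evaluated at $(X_i,\hat G_i)$ and $U=\sum_Aa_id_i^2$, Theorem \ref{thm-main} gives
$$\sum_{i\in A}a_id_i(\mu_i-\hat\mu_i)\le CW(\sqrt{\ell'U}+b\ell').$$
The difference of the two losses equals $2\sum_Aa_id_i(\mu_i-\hat\mu_i)-U$. Maximizing over $U\ge0$ and using $b\le W$ bounds it by $CW^2\ell'$.
\end{proof}

The next lemma is the usual moment matching argument; compare \citet{JZ}.

\begin{lemma}\label{lem-net}
For each cell there is a set of at most $\exp(C\log^2p)$ priors with the following property. For every $H$ it contains an $H'$ such that $|\delta_H(x,\sigma)-\delta_{H'}(x,\sigma)|\le C\sigma p^{-5}$ at all points of the cell where $\int\phi((x-\theta)/\sigma)H(d\theta)\ge p^{-10}$.
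\end{lemma}
\begin{proof}
After translating and rescaling, $x\in[0,b]$ and $\sigma\in[1,2]$. We have $\delta_H=x+U_1/U_0$, where
$$U_j=\int(\theta-x)^j\phi((\theta-x)/\sigma)H(d\theta),\qquad |U_j|\le1,\qquad j=0,1.$$
The region $|\theta|>8b$ contributes at most $p^{-30}$ to $U_j$. The integrands are entire in $\theta$ and bounded by $p^C$ on the disc $|\theta|\le16b$. So their Taylor coefficients in the variable $\theta/(8b)$ are at most $p^C2^{-m}$. Consequently, for a large constant $C_2$, if the truncated moments $\int_{|\theta|\le8b}\{\theta/(8b)\}^mH(d\theta)$ of two priors agree within $p^{-C_2}$ for $0\le m\le C_2\log p$, then their functions $U_j$ agree within $p^{-25}$. Where $U_0\ge p^{-10}$, the ratios $U_1/U_0$ then agree within $Cp^{-5}$. The moment vectors lie in a cube that splits into $\exp(C\log^2p)$ boxes of side at most $p^{-C_2}$. Take one prior from each occupied box.
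\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-oracle} and \ref{thm-het}]
It suffices to prove Theorem \ref{thm-het}. On $\cE$, the points $(X_i,\sigma_i)$, $i\in A$, occupy at most $5D_A$ cells, all among the at most $Cp^2$ cells with $0\le k\le\log_2p$ and $|q|\le p+3$. Consider the rules specified by $D\ge1$ of these cells and one prior from Lemma \ref{lem-net} for each. Such a rule returns the corresponding posterior mean on each listed cell, and returns $x$ elsewhere. Express the rule in the standardized scale, and pair it with $a_i=\min(\sigma_i^2/\sigma_j^2,1)$ for each $j\le p$. There are at most $\exp(CD\log^2p)$ such pairs for each $D$, so they can be given weights with $\log(1/\pi)\le CD\log^2p$.

Given $A$ and $H$, choose the rule that approximates $\delta_H$ on the occupied cells, and choose $j$ with $\sigma_j=\max_A\sigma_i$. After clipping, the weighted standardized losses of this rule and of $\delta_H$ on $A$ differ by at most $4bp\cdot Cp^{-5}\le C$. Apply Lemma \ref{lem-rule} to the standardized problem and multiply by $\sigma_j^2$.
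\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-risk}]
We always have $|\hat\mu_i-\mu_i|\le Cb+|\epsilon_i|$. By the Cauchy--Schwarz inequality, the complement of $\cE$ contributes at most $Cb^2$ to $r_S$.

For (1), let $H$ be the empirical distribution of $(\mu_i)_{i\in S}$. The rule $\delta_H$ attains $R_S^*(\mu)$, because the risk of any separable rule is $|S|$ times its Bayes risk under $H$. On $\cE$ we have $m_H(X_i)\ge\phi(b)/p\ge p^{-10}$ for $i\in S$. Apply Theorem \ref{thm-oracle} with $A=S$.

For (2), let $t$ be the common value and $\tau=\sqrt{2\log(|S|/s)}$. Soft thresholding toward $t$ is the rule $x\mapsto\operatorname{median}(x-\tau,t,x+\tau)$. By Stein's formula its risk is at most $1+\tau^2$ at every mean. At the mean $t$ its risk is $2\int_0^\infty z^2\phi(z+\tau)dz\le e^{-\tau^2/2}$. Its total risk on $S$ is therefore at most $s(1+\tau^2)+s=2s\log(e|S|/s)$. Rounding $t$ to $\Gamma$ moves the rule by at most $p^{-6}$ and adds at most $C$ to this risk. There are at most $p^C$ rounded rules, and Lemma \ref{lem-rule} applies with $a_i=1$.
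\end{proof}

\subsection{Properties of the posterior median and intervals}
\begin{proof}[Proof of Proposition \ref{prop-lip}]
Let $J$ be the probability density proportional to $\{\sin(u/4)/u\}^4$. It is entire, and $|J(u+\im v)|\le Ce^{|v|}/(1+u^4)$. Suppressing $(i,x,G)$, define for $\omega>0$
$$g^\omega(x+z)=\int\{g(x+t)-g(x)\}\,\omega J(\omega(z-t))\,dt.$$
On the real line, $g^\omega$ is within $C/\omega$ of $g-g(x)$. For complex $z$,
$$|g^\omega(x+z)|\le C(|z|+1/\omega)e^{\omega|z|}\le C\omega^{-1}e^{2\omega|z|}.$$
Thus $c\,\omega e_ig_i^\omega$ is a test with envelope $e_i$ and bandwidth $2\omega$. Include these tests for $\omega=k/(C_3W)$, $1\le k\le\log p$. Here $C_3$ is so large that $2\omega\le b/6$ and the factor $e^{C\Omega W}$ in (\ref{eq-main}) is at most $e^{k/4}$. The constant $g(x)$ cancels in the residual. So the quantity to be bounded is at most
$$\frac C\omega\Big\{1+e^{k/4}\sqrt{\ell_g/|A|}\Big\}.$$
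Choose $k=\lfloor\log(|A|/\ell_g)\rfloor$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-median}]
For (1), let $\delta$ be nondecreasing. Then so is $[\delta]$. Round its values down to $b^{-1}\mathbb Z$. On an interval $[qb,(q+1)b)$, the result is a nondecreasing step function with at most $Cb^2$ possible levels. On $\cE$ the observations are separated by points of $\Gamma$, so the jumps can be moved to $\Gamma$ without changing the value at any $X_i$. This leaves $\exp(C\log^2p)$ possibilities per interval. As in the proof of Theorem \ref{thm-het}, we obtain a fixed weighted family of rules, which contains a rule $\delta'$ with
$$\log(1/\pi)\le CD_A\log^2p,\qquad|\delta'(X_i)-\mu_i|\le|\delta(X_i)-\mu_i|+1/b\quad(i\in A).$$
Apply Proposition \ref{prop-lip} to $g=\{|\theta-\operatorname{med}_G(x)|-|\theta-\delta'(x)|\}/2$, where $\operatorname{med}_G(x)$ is the smallest posterior median. Its posterior expectation is nonpositive. For large $p$ we have $|A|/\ell_g\ge p^{\beta/2}$, and (1) follows.

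For (2), let $\varepsilon=(\log p)^{-1/4}$, and let $g$ be the minimum of $\varepsilon$ and the distance from $\theta$ to the credible interval before lengthening. Its posterior expectation is at most $\alpha\varepsilon$, and it equals $\varepsilon$ at $\mu_i$ when $\mu_i\notin I_i$. The proportion of misses is therefore at most $\alpha+O(W/(\varepsilon\log p))=\alpha+o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-lower}}
The upper bounds follow from Corollary \ref{cor-risk}(1), since $D_S\le5$, and from Sauer's inequality $|\cS|\le(p+1)^V$. Taking $\mu=0$ shows that $\mathcal R(\cS)\ge0$.

\subsubsection{The lower bound in (1)}
Let $\cS$ shatter a set $U$ of size $V\ge1$. Give the means in $U$ independent uniform values $\pm1$, and set all other means equal to $2b$. For each such vector, choose $S_\pm\in\cS$ with $S_\pm\cap U=\{i\in U:\mu_i=\pm1\}$. The rule that returns $\pm1$ for $x<b$ and $2b$ otherwise shows that
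$$R^*_{S_\pm}(\mu)\le p(2b+1)^2e^{-(b-1)^2/2}\le1/p.$$
The losses of any estimator on $S_+$ and $S_-$ add up to at least its loss on $U$, whose Bayes risk is at least $cV$. Hence $2\mathcal R(\cS)\ge cV-2/p$.

\subsubsection{The lower bound in (2)}
For an integer $1\le d\le\sqrt p$, take $d$ disjoint blocks of size $n=\lfloor p/d\rfloor\ge\sqrt p/2$, and let $\cS$ be the $2^d$ unions of blocks. We show that $\mathcal R(\cS)\ge cdW^2$; the choice $d=\lfloor\log_2M\rfloor$ then completes the proof. We perturb a prior and use Assouad's argument, as in \citet{PW}. The iterated logarithm comes from the logarithmic growth of the Markov--Bernstein constant for exponentially decaying weights \citep{NT}; we prove the case we need.

\noindent\emph{Step 1: a polynomial with a large derivative.} Let $w(y)=1/\{2\cosh(\pi y/2)\}$, so that $\int e^{sy}w(y)dy=1/\cos s$ for $|s|<\pi/2$. Let $\|\cdot\|$ be the norm of $L^2(w)$. Define the Meixner--Pollaczek polynomials by
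\begin{equation}\label{eq-gen}
\sum_{k\ge0}P_k(y)t^k=(1+t^2)^{-1/2}e^{y\arctan t}.
\end{equation}
The product of (\ref{eq-gen}) at $t$ and $t'$ integrates against $w$ to $1/(1-tt')$, so the $P_k$ are orthonormal. Differentiating (\ref{eq-gen}) in $t$ and in $y$ gives
$$yP_k=(k+1)P_{k+1}+kP_{k-1},\qquad P_{2k+1}'=\sum_{j=0}^k\frac{(-1)^j}{2j+1}P_{2k-2j}.$$
Put $a=\sqrt{(\log p)/8}$, $m=\lfloor a/20\rfloor$ and $q=\sum_{k=0}^{2m-1}(-1)^kP_{2k+1}$. Then $q$ is odd, $\|q\|^2=2m$, and
$$q'=\sum_{l=0}^{2m-1}(-1)^lP_{2l}\sum_{j=0}^{2m-1-l}\frac1{2j+1},\qquad\text{so that}\qquad\|q'\|^2\ge\frac m4\log^2m.$$
Let $\|P\|_*^2=\int P(y)^2e^{-\pi^2y^2/(4a^2)}w(y)dy$. For a polynomial of degree below $4m$, the recurrence gives $\|yP\|\le8m\|P\|$. Using $e^{-z}\ge1-z$, we get $\|P\|^2/2\le\|P\|_*^2\le\|P\|^2$. Hence $\|q\|_*\ge1$ and $\|q'\|_*\ge(\log m)\|q\|_*/4$.

\noindent\emph{Step 2: two priors.} Let $\phi_2$ be the $N(0,2)$ density. The prior density $g_0(\theta)=e^{-a^2/2}\cosh(a\theta)\phi(\theta)$ is the equal mixture of $N(\pm a,1)$, with marginal $m_0(x)=e^{-a^2/4}\cosh(ax/2)\phi_2(x)$. With $Z,Z'$ independent standard normal, put
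$$\nu(\theta)=\phi(\theta)\,\E\,q\big(a(2\theta+\im\sqrt2Z)/\pi\big).$$
This function is real and odd. By the mean value property of polynomials,
$$(\nu*\phi)(x)=\phi_2(x)\,\E\,q\big(a(x+\sqrt2Z'+\im\sqrt2Z)/\pi\big)=\phi_2(x)\,q(ax/\pi).$$
Cauchy's estimate in (\ref{eq-gen}) on $|t|=1/2$ gives $|q(y)|\le2^{4m+1}e^{|y|}$ for complex $y$. It follows that $|\nu|\le e^{2a^2}g_0=p^{1/4}g_0$ for large $p$.

Let $r=(\nu*\phi)/m_0$ and $C_a=\sqrt\pi e^{a^2/4}/a\ge1$. The substitution $y=ax/\pi$ gives
$$\int r^2m_0=C_a\|q\|_*^2\ge1,\qquad\int(r')^2m_0=C_a\frac{a^2}{\pi^2}\Big\|q'-\frac\pi2q\tanh\frac{\pi y}2\Big\|_*^2.$$
By Step 1, $\int(r')^2m_0\ge cW^2\int r^2m_0$ for large $p$. Choose $\varepsilon>0$ with $\varepsilon^2\int r^2m_0=1/(16n)$. Then $\varepsilon|\nu|\le g_0/2$. So $g_\pm=g_0\pm\varepsilon\nu$ are probability densities, with marginals $m_\pm=(1\pm\varepsilon r)m_0\ge m_0/2$. By Tweedie's formula, their posterior means satisfy $\delta_+-\delta_-=2\varepsilon r'/(1-\varepsilon^2r^2)$. Therefore
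\begin{equation}\label{eq-sep}
\int(\delta_+-\delta_-)^2m_0\ge cW^2/n.
\end{equation}
On the other hand, the chi-square divergence of $m_\pm^{\otimes(n-1)}$ from $m_0^{\otimes(n-1)}$ is at most $e^{1/16}-1$. This implies
\begin{equation}\label{eq-overlap}
\int\min\big(m_+^{\otimes(n-1)},m_-^{\otimes(n-1)}\big)\ge1/2.
\end{equation}

\noindent\emph{Step 3: the Bayes regret.} Give each block an independent uniform sign, and let $s(i)$ be the sign of the block containing $i$. Given the signs, draw $\mu_i\sim g_{s(i)}$ independently, and set the means outside the blocks to zero. Let $S_\pm\in\cS$ be the union of the blocks of each sign. We may assume that the estimator $\check\mu$ takes values in $[-2b,2b]^p$.

Given the signs and all the data, the conditional mean of $\mu_i$ is $\delta_{s(i)}(X_i)$. Also, $R^*_{S_\pm}(\mu)$ is at most the risk of $\delta_\pm$ on $S_\pm$. So the prior mean of the sum of the regrets on $S_+$ and $S_-$ is at least
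$$\sum_{i\in S_+\cup S_-}\E(\check\mu_i-\delta_{s(i)}(X_i))^2.$$
Fix $i$, and condition on the other blocks and on any randomization. Using $m_\pm\ge m_0/2$, (\ref{eq-overlap}) and $(z-\delta_+)^2+(z-\delta_-)^2\ge(\delta_+-\delta_-)^2/2$, we find that the $i$th term is at least $\frac1{16}\int(\delta_+-\delta_-)^2m_0$. By (\ref{eq-sep}), the $dn$ terms add up to at least $cdW^2$.

Finally, $g_\pm\le3g_0/2$, so $\mu\notin[-2b,2b]^p$ with probability at most $3p^{-7}$. On that event the sum of the regrets is at most $\sum_i(2b+|\mu_i|)^2$, which contributes at most $1$ to the prior mean by the Cauchy--Schwarz inequality. We conclude that $2\mathcal R(\cS)\ge cdW^2-1$.\qed

\end{document}
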